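# The Monge equation forces CR-flatness of Levi degenerate hypersurfaces in $\mathbb C^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev proved that a 2-nondegenerate tube hypersurface of Levi rank one in $\mathbb C^3$ is CR-flat if its graphing function satisfies the Monge equation in one variable. He asked whether an analogue holds without the tube assumption. We prove that it holds for every smooth 2-nondegenerate hypersurface of Levi rank one, with no symmetry assumption. We also show that flatness is equivalent to the vanishing of a single CR-invariant cubic form.

## 1. Introduction

Let $\mathfrak C_{2,1}$ be the class of $C^\infty$ real hypersurfaces in $\mathbb C^3$ that are 2-nondegenerate and have Levi form of constant rank 1. Such a hypersurface is *flat* if it is locally CR-equivalent to the tube $M_0$ over the future light cone.

Write $M\in\mathfrak C_{2,1}$ locally as
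$$\operatorname{Re}z_3=F(z_1,z_2,\bar z_1,\bar z_2,t),\qquad t=\operatorname{Im}z_3,$$
in any holomorphic coordinates in which the slices $z_2=\mathrm{const}$ are Levi nondegenerate. Put
$$L_j=\partial_{z_j}-\frac{iF_{z_j}}{1+iF_t}\,\partial_t,\qquad L=L_1,\qquad T=[L,\bar L],$$
and define the function $P$ by $[L,T]=PT$. We study the equation
$$\mathcal M:=L^2P-2P\,LP+\tfrac49P^3=0. \tag{1}$$
If $M$ is *rigid* ($F_t=0$), then $P=F_{11\bar1}/F_{1\bar1}$, and (1) is the *complex Monge equation*
$$9F_{1111\bar1}F_{1\bar1}^2-45F_{111\bar1}F_{11\bar1}F_{1\bar1}+40F_{11\bar1}^3=0. \tag{2}$$
For tubes, (2) is the classical Monge equation in the first variable. This is the condition $\mathbf\Theta^2_{10}=0$ of [I2].

### Known results

- In general, flatness is characterized by two conditions. These are the vanishing of Pocchiola's invariants $J$ and $W$ [Po, FM], or of two normal form coefficients at every point [KK].
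- For tubes, Isaev [I1, I2] proved that (1) alone implies flatness. In [I2, Remark 3.4] he asked whether an analogue holds for non-tubes, and whether a reasonable single condition characterizes flatness in all of $\mathfrak C_{2,1}$.
- For rigid hypersurfaces, he showed [I3, I4] that (2) implies flatness under the two extra equations
$$(F_{1\bar2}/F_{1\bar1})_{11}=(F_{1\bar2}/F_{1\bar1})_{1\bar1}=0. \tag{3}$$
He noted in [I3, Remark 5.3] that the proof for tubes does not immediately extend even to the rigid case.

### New results

**Theorem A.** *Every $M\in\mathfrak C_{2,1}$ that satisfies (1) is flat.*

This removes the tube hypothesis from the main theorem of [I2]. It also removes both rigidity and (3) from the criterion of [I3, I4]. Equation (2) does not imply (3) (see Section 6), so the argument has to differ from the one for tubes.

Since $M_0$ satisfies (1), a hypersurface in $\mathfrak C_{2,1}$ is flat exactly when it is locally CR-equivalent to a solution of (1). Equation (1) depends on the coordinates. Our second result gives a single condition that does not.

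**Theorem B.** *Fix $\lambda\in\mathbb C\setminus\{0\}$. Then $M\in\mathfrak C_{2,1}$ is flat if and only if $J+\lambda W^3\equiv0$. This is false for $\lambda=0$.*

Under a change of frame, $W$ and $J$ are multiplied by $\mathsf c^{-1}$ and $\mathsf c^{-3}$ for the same function $\mathsf c$ [FM]. So $J+\lambda W^3$ is a CR-invariant cubic form on $T^{1,0}M$ modulo the Levi kernel. Theorems A and B answer both forms of Isaev's question.

## 2. Preliminaries and proof of Theorem B

### 2.1. Pocchiola's formulas

Write $(x,y,w)=(z_1,z_2,z_3)$ and $(a,b,c)=(\bar z_1,\bar z_2,\bar z_3)$. Let $K=kL+L_2$ span the Levi kernel, and set
$$\rho=Lk,\qquad N=L^2k,\qquad S=L\bar k,\qquad k_2=Kk.$$
Two-nondegeneracy means that $S$ vanishes nowhere. We use the following identities from [Po, §2] and [FM, §2], and their conjugates:
$$[L,K]=\rho L,\qquad [\bar L,K]=\bar SL,\qquad [K,\bar K]=0,\qquad \bar Kk=0, \tag{4}$$
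$$KP=-\rho P-N,\qquad K\bar P=-P\bar S-\bar L\rho+Tk. \tag{5}$$
The Jacobi identity gives $\bar LP=L\bar P$. From (4) we get
$$\bar K\rho=-S\bar S,\qquad \bar KN=-L(S\bar S)-S\bar L\rho, \tag{6}$$
$$K\rho=Lk_2-\rho^2,\qquad KN=L^2k_2-3\rho N. \tag{7}$$

With $g=LS/S-P$, Pocchiola's invariants can be written as
$$6J=(L-2P)(L-P)g-2g\,(L-P)g+\tfrac49g^3,$$
$$3W=2L\log(S\bar S)-\big(K\bar L\log\bar S+Tk\big)/\bar S.$$
Expanding gives the formulas in [Po, §1], where the transverse field is $iT$. In particular, $6J=-\mathcal M$ whenever $LS=0$. Pocchiola's theorem states that **$M$ is flat if and only if $J\equiv W\equiv0$.**

### 2.2. Reduction to holomorphic data

Translate a given point of $M$ to the origin, and let $\hat F$ be the Taylor series of $F$ there. Let $\mathcal D$ be the differential field generated by $\hat F$ over $\mathbb Q(i,\lambda,\bar\lambda)(x,y,a,b,t)$. It suffices to prove that $J=W=0$ in $\mathcal D$.

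We use Seidenberg's embedding theorem [Se], in the form of [PPR, Theorem 1]. Let $E$ be a countably generated differential field of meromorphic functions on a domain in $\mathbb C^n$. Then every finitely generated differential extension of $E$ embeds over $E$ in the field of meromorphic functions on a subdomain.

We may therefore treat $F$ as a holomorphic function of five independent complex variables. All identities above remain valid. Conjugation survives as an automorphism of $\mathcal D$, which gives the following.

**Mirror principle.** *An element of $\mathcal D$ vanishes identically if and only if its conjugate does.*

So it suffices to show that one of $J,\bar J$ and one of $W,\bar W$ vanish. From now on "$f\ne0$" means that $f$ is not identically zero, and we shrink the domain freely.

### 2.3. Three coordinate systems

Put $p=Lw$, $G=L_2w$, $r=Lp$ and $H=Lr$. By (4), $\bar Kp=\bar KG=0$ and $\bar Kr=-S\bar Lp\ne0$. We use three systems of coordinates.

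**(I)** In the coordinates $(x,y,w,a,b)$ we have $\bar L=\partial_a$, $L=\partial_x+p\partial_w$ and $T=-p_a\partial_w$. Hence
$$\bar P=p_{aa}/p_a,\qquad P=L\log p_a-p_w. \tag{8}$$

**(II)** In the coordinates $(x,y,w,p,b)$ we have $\bar K=\partial_b$ and $K=\partial_y+k\partial_x+m\partial_w+n\partial_p$. Applying (4) to $w$ gives
$$k=-G_p,\qquad m=G+pk,\qquad n=G_x+pG_w.$$

**(III)** In the coordinates $(x,y,w,p,r)$ we have $L=\partial_x+p\partial_w+r\partial_p+H\partial_r$.

Let $\mathcal F=\ker\bar K$ be the field of meromorphic functions of $(x,y,w,p)$. It contains $k,k_2,G,m,n$ and is preserved by $K$. Since $k_p=\bar S/\bar Lp\neq0$, the function $\rho=k_x+pk_w+rk_p$ has degree one in $\mathcal F[r]$. For $f\in\mathcal F$,
$$L^2f=f_pH+(\text{a polynomial of degree}\le2\text{ in }\mathcal F[r]). \tag{9}$$

The description of $M$ by the system $w_y=G$, $w_{xxx}=H$ is due to Merker and Nurowski [MN], as is the interpretation of the invariants in the next lemma. We include a proof.

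**Lemma 1.** *Let $\partial_\rho=-\bar K/(S\bar S)=k_p^{-1}\partial_r$. Then*
$$\bar J=-\tfrac14\,\bar S^3k_p^{-7/3}\,\partial_p^3\big(k_p^{-2/3}\big),\qquad 3\bar W=\bar S\,\partial_\rho^2N.$$
*Thus $\bar J=0$ if and only if $k_p^{-2/3}$ is a polynomial of degree $\le 2$ in $p$, that is, the graphs $p\mapsto G$ are conics. Also, $\bar W=0$ if and only if $N$ is affine in $r$.*

*Proof.* For a function $f$ of one variable and $u=f'/f$,
$$u''-2uu'+\tfrac49u^3=-\tfrac32f^{2/3}(f^{-2/3})'''. \tag{10}$$
By (8), $\bar g=p_a\,\partial_p\log k_p$, and $(\bar L-j\bar P)(p_a^j\phi)=p_a^{j+1}\phi_p$ for $\phi\in\mathcal F$. The first formula follows from (10) with $f=k_p$.

By (6), $\partial_\rho N=L\log(S\bar S)+\bar L\rho/\bar S$. By (4), $\bar K\bar S=-\bar\rho\bar S$, and $\bar K$ commutes with $\bar S^{-1}\bar L$. Therefore
$$\bar K\partial_\rho N=\bar KL\log S-L\bar\rho-\bar LS-2S\bar L\log\bar S.$$
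Since $\bar T=-T$ and $T\bar k=L\bar\rho-\bar LS$, the right side equals $-3S\bar W$. ∎

**Lemma 2.** *If $N\in\mathcal F[r]$, then $\deg N\le1$ or $\deg N=3$.*

*Proof.* Let $N=N_e\rho^e+\cdots$ with $e\ge2$. By (7), $K\rho+\rho^2$ is affine in $\rho$. By (9), $L^2k_2$ has degree at most $e$. Comparing coefficients of $\rho^{e+1}$ in $KN=L^2k_2-3\rho N$ gives $-eN_e=-3N_e$. ∎

**Proof of Theorem B.** Suppose $J+\lambda W^3=0$. By Lemma 1, $(\partial_\rho^2N)^3\in\mathcal F$, so $N$ is a polynomial of degree at most 2 in $r$. By Lemma 2 its degree is at most 1. Hence $W=0$, and then $J=0$. The converse is immediate. A counterexample for $\lambda=0$ is given in Section 6. ∎

## 3. Normalizing solutions of (1)

In Sections 3–5 we assume (1). By (8) and (10), the conjugate of (1) says that, in coordinates (I),
$$p_a=Q^{-3/2},$$
where $Q$ is a polynomial of degree at most 2 in $a$ with coefficients depending on $(x,y,w,b)$.

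**Lemma 3.** *There is a function $B(x,y,a,b)$, polynomial of degree $d\le2$ in each of $x$ and $a$, such that*
$$P=-\tfrac32B_x/B,\qquad \bar P=-\tfrac32B_a/B.$$

For rigid hypersurfaces this is [I3, Proposition 5.4]. The point here is that $TP=0$ holds automatically.

*Proof.* Let $a_1$ be a root of $Q$ of multiplicity $\mu$. Put $s=a-a_1$ and $\nu=\frac32\mu-1>0$. The function $p$ is algebraic in $a$, with Puiseux expansion $p=p_0s^{-\nu}+\cdots$. Equation (1) persists under continuation in $a$.

Suppose $e:=p_0\,\partial_wa_1\ne0$. Then $L$ acts on leading terms as $-es^{-\nu}\partial_s$, and (8) gives
$$P\sim(\nu+1)es^{-\nu-1}-\nu es^{-\nu-1}=es^{-\nu-1}.$$
Hence $LP\sim(\nu+1)P^2$ and $L^2P\sim2(\nu+1)^2P^3$. Thus $\mathcal M\sim\big(2\nu(\nu+1)+\frac49\big)P^3\neq0$, a contradiction.

So the roots of $Q$ are independent of $w$, that is, $T\bar P=0$. By the mirror principle $TP=0$. Thus $P$ and $\bar P$ are functions of $(x,y,a,b)$ with $P_a=\bar P_x$, which gives $B$. By (10), $B_{xxx}=B_{aaa}=0$.

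Degree $0$ in $x$ means $P=0$, and degree $\le 1$ means $3LP=2P^2$. So the two degrees agree by the mirror principle. ∎

Integrating $p_a=Q^{-3/2}$ and inverting, we obtain in coordinates (II)
$$a-a_0=\begin{cases}\gamma(p-\alpha)^{-2},& d=1,\\ \gamma(p-\alpha)^{-1/2},& d=2,\text{ double root},\\ \gamma(p-\alpha)\big((p-\alpha)^2-\eta\big)^{-1/2},& d=2,\text{ distinct roots}.\end{cases} \tag{11}$$
Here $a_0(x,y,b)$ is the mean of the roots of $Q$. It is rational in $a,\bar P,\bar L\bar P$, so it lies in $\mathcal D$, and we write $x_0$ for its conjugate. The functions $\alpha,\gamma,\eta$ depend on $(x,y,w,b)$, and $\gamma,\eta\ne0$.

If $\alpha$ and $\eta$ are independent of $b$, then $\bar k=\partial_ba$ is affine in $a$, so $\bar N=0$. Therefore
$$N\ne0\ \Longrightarrow\ \alpha\text{ or (in the third case) }\eta\text{ depends on }b. \tag{12}$$

We shall use changes of variables $(x,a)\mapsto(\tilde x(x,y),\tilde a(a,b))$. Under such a change $\tilde p=p/\tilde x_x$, $\tilde k=\tilde x_xk+\tilde x_y$, and $\tilde N-N/\tilde x_x$ is affine in $r$. By Lemma 1 and its conjugate, the vanishing of each of $J,\bar J,W,\bar W$ is unaffected.

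**Lemma 4.** *After a change of this kind preserving (1) and its conjugate, one of the following holds:*

1. *$P=\bar P=0$, and hence $N=0$;*
2. *the mirror principle holds and $N=0$;*
3. *the mirror principle holds, $N\ne0$, $d=1$ and $\bar KP\neq0$.*

*Proof.* Suppose first that $d=2$ and $N\ne0$. By (11), $R=(a-a_0)^2$ is rational in $p$. The equation $Ka=0$ reads
$$Ka_0+(a-a_0)\,\frac{KR}{2R}=0.$$
Fix generic $(x,y,w)$. The field $E=\mathbb C(p,k,m,n)$ of functions of $p$ does not depend on $b$. For each $b$ it contains $Ka_0$ and $KR/R$.

If $Ka_0\ne0$, then $a-a_0\in E$ for all generic $b$. Since $E$ is finitely generated, the algebraic closure of $\mathbb C(p)$ in $E$ is a finite extension, so it has finitely many branch points. But by (11) and (12), a branch point of $a-a_0$ moves with $b$. Hence $Ka_0=0$.

Since also $\bar La_0=0$, (4) gives $La_0=0$, so $a_0=a_0(b)$. Take $\tilde a=(a-a_0)^{-2}$ and $\tilde x=(x-x_0)^{-2}$. These are conjugate elements of $\mathcal D$, so the mirror principle persists. By (11), $\tilde a$ is affine in $p$ or in $(p-\alpha)^{-2}$. So (1) holds in the new variables, with $d\le1$.

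It remains to treat the case $d=1$, $\bar KP=0$. Then $\bar Kx_0=Lx_0=0$, so $x_0=x_0(y)$ as above, and $a_0=a_0(b)$. Taking $\tilde x=(x-x_0)^{-1/2}$ and $\tilde a=(a-a_0)^{-1/2}$ gives $P=\bar P=0$. Finally, $P=0$ implies $N=0$ by (5). ∎

## 4. The case $N=0$

This section treats cases 1 and 2 of Lemma 4. By Lemma 1, $\bar W=0$. We prove that $J=0$.

Use the coordinates $(x,y,a,b,c)$ conjugate to (I). In them
$$L=\partial_x,\qquad \bar L=\partial_a+\bar p\,\partial_c,\qquad \bar K=\partial_b+\bar k\partial_a+\bar m\partial_c.$$
Since $N=0$ and $K$ preserves $\ker L$,
$$k=\rho x+\beta,\qquad k_2=(K\rho+\rho^2)x+(K\beta+\rho\beta),$$
with all coefficients independent of $x$.

### Step 1. A dichotomy

The equations $\bar Kk=\bar Kk_2=0$ are two linear relations on $(1,\bar k,\bar m)$, with coefficients affine in $x$.

Suppose they are independent. Then $(1:\bar k:\bar m)$ is given by quadratic polynomials in $x$. This curve is dual to the graph $\bar p\mapsto\bar G$, which has nonzero second derivative. So both curves are conics, and $J=0$ by Lemma 1.

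We may thus assume that the relations are dependent, so that $k_2=\phi(x,y,k)$. Then
$$0=L^2k_2=\phi_{xx}+2\rho\phi_{xk}+\rho^2\phi_{kk}.$$
Since $\rho$ is transcendental over $\mathcal F$, all three coefficients vanish. Hence
$$k_2=e_1k+e_2x+e_3,\qquad K\rho+\rho^2=e_1\rho+e_2, \tag{13}$$
where $e_j=e_j(y)$.

### Step 2. The leading coefficient of $B$

Let $h(y,a,b)$ be the coefficient of $x^d$ in $B$. By (4) and (5),
$$LK\log B=-\tfrac23(KP+\rho P)=0.$$
So $K\log B=(B_y+(\rho x+\beta)B_x)/B$ is independent of $x$. Its value at $x=\infty$ and its residues give
$$K\log B=d\cdot\rho+h_y/h,\qquad \partial_yx_i=\rho x_i+\beta\quad\text{for each root }x_i(y,a,b)\text{ of }B. \tag{14}$$
Again by (4) and (5), $\bar LK\log B=-\frac23(Tk-\bar L\rho)$. Hence
$$Tk=\bar L\psi,\qquad\text{where }\psi=(1-\tfrac32d)\rho-\tfrac32h_y/h. \tag{15}$$

**Claim.** *The roots of $h$, as a polynomial in $a$, are independent of $y$.*

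This is vacuous if $d=0$. So assume $d\geq1$, in which case the mirror principle is available.

*Suppose $Tk=0$.* Then $L\psi=\bar L\psi=0$, so $\psi=\psi(y,b)$. Thus $\rho$ is a function of $(y,a,b)$, rational in $a$, and $K\rho=\rho_y$. Let $a_*$ be a root of $h$ of multiplicity $\mu$ with $\partial_ya_*\ne0$. Near it,
$$\rho\sim-\theta\,\frac{\partial_ya_*}{a-a_*},\qquad \theta=\frac{3\mu}{2-3d}.$$
The double pole in (13) cancels only if $\theta=1$, that is, $3\mu=2-3d$. This is impossible.

*Suppose $Tk\ne0$.* If $B$ had two distinct roots $x_i$, then (14) would give $T\rho=T\beta=0$ and so $Tk=0$. Thus $B=h\,(x-x_0)^d$. By the mirror principle, $B$ also has only one root $a_0$ in $a$. There are two subcases.

(a) Let $\partial_ax_0\ne0$. For fixed $(y,b)$, the rational functions $x_0(a)$ and $a_0(x)$ are mutually inverse, so $x_0$ is a Möbius function of $a$. Then $B$ is the $d$-th power of a polynomial of bidegree $(1,1)$, and any root of $h$ is the pole of $x_0$. By (13) and (14),
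$$\partial_y^2x_0=e_1\partial_yx_0+e_2x_0+e_3.$$
If the pole moved with $y$, only the left side would have a triple pole. So it does not move.

(b) Let $\partial_ax_0=0$. Then $x_0$ and $a_0$ depend only on $(y,b)$, and $a_0$ is the only root of $h$. Suppose $\partial_ya_0\ne0$, so that $\partial_bx_0\ne0$ by the mirror principle. Put $X=x-x_0$. By (14), $K\log X=\rho$. By (6),
$$-S\bar S=\bar K\rho=K\bar K\log X=(\rho\,\partial_bx_0-\partial_y\partial_bx_0)/X.$$
So $L$ annihilates the self-conjugate element $X\bar XS\bar S$. Hence $\bar L$ and $T$ annihilate it too. This gives $T\rho=0$. Then $Tk=T(\partial_yx_0+\rho X)=0$, a contradiction.

The claim is proved.

### Step 3. Conclusion

By the claim, $\bar L(h_y/h)=0$. Combine (15) with $Tk=L\bar S-\bar L\rho$, and use (6) with $N=0$. This gives
$$L\bar S=(2-\tfrac32d)\,\bar L\rho,\qquad \bar S\,LS=-(3-\tfrac32d)\,S\,\bar L\rho.$$
Recall that $\partial\bar k/\partial\bar p=S/L\bar p$ and $L\log L\bar p=P$. Below, $\propto$ means equality up to a factor independent of $x$.

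- If $d=2$, then $LS=0$, so $6J=-\mathcal M=0$.
- If $d=0$, then $\bar p$ is affine in $x$. So is $\bar L\rho=\rho_a+\bar p\rho_c$. Hence $\bar S$ is quadratic in $\bar p$, and $(S/L\bar p)^{-2/3}\propto\bar S$. By Lemma 1, $J=0$.
- If $d=1$, put $X=x-x_0$. Then $L\bar p\propto X^{-3/2}$, so $X^{-1/2}$ is affine in $\bar p$. Applying $\bar L$ to $k=\partial_yx_0+\rho X$ gives $\bar S=S_0+X\bar L\rho=S_0+2XL\bar S$, with $LS_0=0$. Hence $\bar S=S_0+S_1X^{1/2}$ with $LS_1=0$. Since $S\propto\bar S^{-3}$,
$$(S/L\bar p)^{-2/3}\propto(S_0X^{-1/2}+S_1)^2.$$
This is quadratic in $\bar p$, so $J=0$.

## 5. The case $N\neq0$

This section treats case 3 of Lemma 4. Put $z=1/(x-x_0)$. Then
$$P=-\tfrac32z,\qquad Lz=-z^2,\qquad Tz=0,\qquad \bar Kz\ne0.$$
By (5), $Kz=\frac23N-\rho z$. Applying $L$ and using (4) gives
$$LN=-\tfrac12zN. \tag{16}$$

In coordinates (I), let $Z=\partial_w$ and $Y=p_a^{-1}\partial_a$, and put $\sigma=Zp$ and $\tau=Zr$. By (8),
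$$[L,Z]=-\sigma Z,\qquad [L,Y]=-Z-(P+\sigma)Y.$$
Applying both relations to $p$ gives
$$\tau=L\sigma+\sigma^2,\qquad Yr=P+2\sigma. \tag{17}$$
Now apply the second relation to $r$, and use $Zz=0$. In coordinates (III) we obtain
$$LP+P^2+3P\sigma+3\tau=H_p+(P+2\sigma)H_r,\qquad z_w+\sigma z_p+\tau z_r=0. \tag{18}$$
Steps 1–3 use coordinates (III).

### Step 1. $H$ is rational in $r$

For small $\varepsilon\ne0$, let $f=x\circ\exp(\varepsilon K)=x+\varepsilon k+O(\varepsilon^2)$. Since $[K,\bar K]=0$, we have $f\in\mathcal F$.

By the conjugate of (11), $x=x_0+\bar\gamma(\bar p-\bar\alpha)^{-2}$, with coefficients depending on $(y,a,b,c)$. The field $K$ annihilates $\bar p,a,b,c$. So $f$ is given by the same formula with $y$ replaced by $y+\varepsilon$.

It follows that $\varphi=(Lf)^{-1/3}$ is affine in $(x-x_0)^{1/2}$, with coefficients in $\ker L$. Hence $L^2\varphi=-\frac12zL\varphi$, that is,
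$$\frac43\,\frac{(L^2f)^2}{Lf}=L^3f+\frac12zL^2f. \tag{19}$$

Fix $(x,y,w,p)$ and regard everything as a function of $r$. We have
$$Lf=f_p\,(r-r_\varepsilon),\qquad L^2f=f_p\,\big(H+q_\varepsilon(r)\big),$$
where $q_\varepsilon$ is a polynomial and $r_\varepsilon\sim-1/(\varepsilon k_p)$ as $\varepsilon\to0$. The right side of (19) lies in the span of
$$LH,\quad H,\quad rH,\quad zH,\quad r^j,\quad zr^j\qquad(0\le j\le3),$$
which does not depend on $\varepsilon$. So the functions
$$g_\varepsilon=(H+q_\varepsilon)^2/(r-r_\varepsilon)$$
span a finite-dimensional space.

Take a nontrivial linear relation among functions $g_\varepsilon$ with distinct $r_\varepsilon$. It is a quadratic equation for $H$ over $\mathbb C(r)$ with nonzero leading coefficient. So $H$ is algebraic.

On the compact Riemann surface of $H$, the poles of all the $g_\varepsilon$ lie in one finite set. So for infinitely many values $r_\varepsilon$, the function $H$ takes the same value $-q_\varepsilon(r_\varepsilon)$ at every point over $r_\varepsilon$. Hence $H$ is single-valued, and therefore rational.

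By Baire's theorem its degree is bounded on an open set of $(x,y,w,p)$. Solving linear equations for the numerator and denominator then gives $H\in\mathcal F(r)$. By (9) and (16), also $N,z\in\mathcal F(r)$.

### Step 2. $H$ is a polynomial in $r$

Suppose $H$ has a pole at $r=r_*(x,y,w,p)$, and expand in $\delta=r-r_*$. If a Laurent series $\phi$ has a pole of order $j$, then $L\phi\sim-jH\phi/\delta$.

Since $N\sim k_pH$, equation (16) gives $z\sim-2H_r$. In particular $z$ has a pole, $H_p=O(z)$, and $z_w/z_r$ and $z_p/z_r$ are $O(1)$.

Eliminate $\tau$ from (18), using $LP+P^2=\frac{15}4z^2$. The result is
$$\big(\tfrac72z+o(z)\big)\,\sigma=3z^2+o(z^2),$$
with coefficients in $\mathcal F(r)$. Hence $\sigma\in\mathcal F(r)$ and $\sigma\sim\frac67z$. The second equation in (18) now gives $\tau=O(z)$. But (17) gives
$$\tau\sim\big(-\tfrac67+\tfrac{36}{49}\big)z^2,$$
a contradiction. So $H,N\in\mathcal F[r]$.

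### Step 3. $\bar W=0$

Suppose $\deg N=3$, so that $H\sim H_3r^3$ as $r\to\infty$. Then (16) gives $z\sim-6H_3r^2$, and so $Lz\sim-12H_3^2r^4$. This contradicts $Lz=-z^2$. By Lemma 2, $\deg N\le1$. By Lemma 1, $\bar W=0$.

Now $\deg H\le2$, so $L$ raises degrees in $\mathcal F[r]$ by at most one. From (16) we get $N\,L^2N=3(LN)^2$, so $N$ divides $LN$. Hence $z$ is affine in $r$, and it is nonconstant because $\bar Kz\ne0$. Write
$$r=r_0z+r_1,\qquad \rho=\kappa z+\rho_0,\qquad \kappa=r_0k_p,$$
with coefficients in $\mathcal F$ and $r_0\ne0$.

The coefficient of $z^2$ in $N=L\rho$ is $r_0\kappa_p-\kappa$, and it must vanish. Therefore
$$\kappa=r_0\kappa_p,\qquad k=\kappa+k_0(x,y,w). \tag{20}$$

### Step 4. $\bar J=0$

Now use coordinates (II), in which $Y=\partial_p$ and $r_b=r_0z_b$. Put $s=p-\alpha$. By (11) and (12),
$$a=a_0(x,y,b)+\gamma s^{-2},\qquad \alpha_b\ne0.$$
For $\partial\in\{\partial_x,\partial_y,\partial_w\}$ we have
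$$-\frac{\partial a}{a_p}=\frac{\partial a_0}{2\gamma}\,s^3+\frac{\partial\gamma}{2\gamma}\,s+\partial\alpha. \tag{21}$$
Set $u=\partial_ya_0/(2\gamma)$ and $v=\partial_xa_0/(2\gamma)$. From $Za=0$, $La=0$ and $z=B_x/B$ we get
$$\sigma=\alpha_w+\frac{\gamma_w}{2\gamma}\,s,\qquad r=vs^3+(\text{degree}\le2\text{ in }p),\qquad z=z_*(x,y,b)-2vs^2. \tag{22}$$

Let $\tilde G=G+k_0p$, so that $\tilde G_p=-\kappa$. The equation $Ka=0$ reads
$$n=C+\kappa r+\tilde G\sigma,\qquad C=-(a_y+k_0a_x)/a_p.$$
By (21), $C_{pp}=6U$, where $U=(u+k_0v)s$.

Differentiate the equation for $n$, and the second equation in (17), with respect to $b$:
$$C_b+\kappa r_0z_b+\tilde G\sigma_b=0,\qquad 2\sigma_b=(r_0z_b)_p+\tfrac32z_b. \tag{23}$$
Differentiating the first of these in $p$, and using the second together with (20), gives
$$C_{bp}+\kappa(\sigma_b-\tfrac12z_b)+\tilde G\sigma_{bp}=0.$$
Since $\sigma_{pp}=0$, one more differentiation gives
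$$12\,U_b=-\big(\partial_pr_0+\tfrac12\big)\,\kappa_p\,z_b. \tag{24}$$

If $\partial_pr_0=-\frac12$, then (20) shows that $\kappa$ is a multiple of $(p-p_1)^{-2}$ for some $p_1(x,y,w)$. Then $k_p^{-2/3}$ is quadratic in $p$, and $\bar J=0$.

So assume $\partial_pr_0\ne-\frac12$. Then $U\ne0$ by (24). By (22), $r_0=r_b/z_b$ is rational in $p$. By (24) so is $\kappa_p$, and by (20) so are $\kappa$ and $k$.

Let $\nu\ge0$ be the least integer with $k=O(p^\nu)$ as $p\to\infty$. Along a ray, $G$, $G_x$, $G_w$ and $m$ are $O(p^{\nu+1})$, so $n=O(p^{\nu+2})$. On the other hand, $Ka=0$ and (21) give $n=(u+vk)s^3+O(p^{\nu+2})$. Hence
$$u+vk=O(p^{\nu-1}). \tag{25}$$

*Suppose $v\ne0$.* Then (25) forces $\nu=0$ and $u+vk(\infty)=0$. Since $U\ne0$, the value $\kappa(\infty)=k(\infty)-k_0$ is finite and nonzero. So
$$z_b/r_b=\kappa_p/\kappa=O(p^{-2}).$$
This contradicts (22). Indeed, if $v_b\neq0$, then $z_b$ and $r_b$ have degrees 2 and 3 in $p$. If $v_b=0$, then $z_b$ has degree 1 because $\alpha_b\ne0$, and $r_b$ has degree at most 2.

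*So $v=0$.* Then $u\ne0$, and (25) gives $\nu\ge1$. Also $z=z_*(x,y,b)$, so $r_0=r_b/z_b$ is a polynomial in $p$. Since $r_0=\kappa/\kappa_p\sim p/\nu$, we get $\partial_pr_0=1/\nu$. By (24), $\kappa_p$ is affine in $p$, so $\nu\le2$.

Suppose $\nu=2$. Then (23) gives $\sigma_b=z_b$, so $\sigma-z\in\mathcal F$. Equation (24) gives $U=U^0+zU^1$, where $U^0,U^1\in\mathcal F$ are affine in $p$ and $U^1_p\ne0$. Since $a_0$ is independent of $w$, we have $\gamma_w/\gamma=-u_w/u$. Thus
$$u=U_p,\qquad s=U/U_p,\qquad \sigma=-s_w-\frac{u_w}{2u}\,s.$$
As $z_w=z_p=0$, these formulas express $\sigma$ as an element of $\mathcal F(z)$ that is bounded at $z=\infty$. This contradicts $\sigma-z\in\mathcal F$.

Hence $\nu=1$. Then $k_p$ is independent of $p$, and $\bar J=0$ by Lemma 1.

In every case of Lemma 4 we have shown that $\bar W=0$ and that $J$ or $\bar J$ vanishes. These statements also hold in the original variables, where the mirror principle gives $J=W=0$. By Pocchiola's theorem $M$ is flat. This proves **Theorem A**. ∎

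## 6. Two examples

**The condition $J=0$ does not imply flatness.** Near $(t_1,t_2,p)=(1,0,0)$, define $p(t_1,t_2)$ by $t_1=e^p-t_2p$. Then $p_{t_2}=pp_{t_1}$, so there is a real function $\varrho$ with $\varrho_{t_1}=p$ and $\varrho_{t_2}=p^2/2$. The tube
$$z_3+\bar z_3=\varrho(z_1+\bar z_1,z_2+\bar z_2)$$
has $k=-p$, $r=1/(e^p-t_2)$, $S=-r$ and $N=e^pr^3$. It lies in $\mathfrak C_{2,1}$. By Lemma 1, $J=0$ and $W\ne0$. This completes the proof of Theorem B. It also shows that $\mathcal M$ cannot be replaced by $J$ in Theorem A.

**Equation (2) does not imply (3).** Near $(z_1,z_2)=(1,0)$, take
$$F=\frac{|\zeta|^2+\operatorname{Re}(\zeta^2\bar z_2)}{1-|z_2|^2},\qquad \zeta=z_1^{-2}.$$
This is the Gaussier–Merker model [GM] in a different coordinate. The function $F_{1\bar1}^{-2/3}$ equals $|z_1|^4$ times a function of $z_2,\bar z_2$, so (2) holds by (10). However,
$$(F_{1\bar2}/F_{1\bar1})_1=\frac{(\bar z_1/z_1)^3}{1-|z_2|^2},$$
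so both equations in (3) fail. Thus Theorem A goes beyond the criterion of [I3, I4] even for rigid hypersurfaces.
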